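\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large\bf The golden channel in matter of arbitrary density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The $\nu_e\to\nu_\mu$ probability in matter is studied for three families,
without expanding in $\theta_{13}$ or $\Delta m^2_{12}$ and without assuming a
constant density. We obtain a formula in which the density profile enters
through a single Fourier integral. It contains as limits the golden formula of
Cervera et al., the exact constant-density solution and first-order perturbation
theory in the profile. We prove that its error in the amplitude is at most a
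fraction $\kappa^2/120$ of the short-distance amplitude, where $\kappa$ is the
\emph{product} of the flavour coupling and the variation of the potential, both
in units of the inverse baseline. The bound holds for every energy, baseline and
mass ordering, resonances and density jumps included. The formula is the first
step of a convergent series with remainders $\kappa^4/9!$, $\kappa^6/13!$, and so
on. We also prove that no formula of the same type with the same number of
integrations has a worst-case error of higher order. At 3500 km and 30 GeV, the
relative error of the first step in the probability is below $10^{-4}$ for all
profiles lying between 2.4 and 3.6 g/cm$^3$.
\end{abstract}

\newpage
\setcounter{page}{1}

\section{Introduction}

Three-family mixing is now well measured \cite{nufit}. The remaining unknowns
are the CP-odd phase, the mass ordering and the octant of $\theta_{23}$, and all
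three are sought in $\nu_e\leftrightarrow\nu_\mu$ transitions through the Earth,
where matter effects \cite{MSW} are important.

We write the mixing matrix as $U=U_{23}U_{13}U_{12}$, with
$U_{e3}=s_{13}e^{-i\delta}$ and the angles in the first quadrant. We set
$\Delta_{ij}=(m_j^2-m_i^2)/2E_\nu$ and $A=\sqrt2\,G_Fn_e$. In their study of the
neutrino factory, Cervera et al.\ \cite{golden} obtained
\begin{align}
P_{\nu_e\nu_\mu}\simeq{}&
s_{23}^2\sin^22\theta_{13}\,\frac{\Delta_{13}^2}{B^2}\sin^2\frac{BL}{2}
+c_{23}^2\sin^22\theta_{12}\,\frac{\Delta_{12}^2}{A^2}\sin^2\frac{AL}{2}
\nonumber\\
&+\tilde J\,\frac{\Delta_{12}}{A}\frac{\Delta_{13}}{B}
\sin\frac{AL}{2}\sin\frac{BL}{2}
\cos\Big(\delta-\frac{\Delta_{13}L}{2}\Big),
\label{golden}
\end{align}
with $B=A-\Delta_{13}$ and
$\tilde J=c_{13}\sin2\theta_{12}\sin2\theta_{23}\sin2\theta_{13}$. For
$E_\nu=30$ GeV and $\Delta m^2_{12}=10^{-4}$ eV$^2$ they found it to be accurate
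to 10\% near 3000 km and to 20\% near 7000 km. This ``golden'' formula has three
limitations:
\begin{itemize}
\item It is truncated at second order in $\theta_{13}$ and $\Delta_{12}$.
\item It requires a constant density.
\item Its accuracy is known from numerical samples, not from a bound.
\end{itemize}

The first limitation, taken alone, has been removed. At constant density there
are exact solutions \cite{zs,kty} and a long series of improved expansions
\cite{ajlos,am,dmp}, compared in \cite{glass}. Relative errors of $10^{-4}$ or
less are now reached with very simple expressions \cite{nufast,hybrid}.

For a varying density no closed solution exists. One may expand in the small
oscillation parameters and keep the profile arbitrary \cite{ajlos}, or keep the
mixing exact and expand around the mean density \cite{ota,liao}; see \cite{zp}
for recent work at second order. In each case only one source of smallness is
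used. For two families, exact series are also known \cite{series}. The closest
precedent for our work is the two-family formula of Akhmedov, Maltoni and Smirnov
\cite{ams}. Its estimated accuracy, $\sin^22\theta_m\,\Delta A/2\pi A$, is already
the product of a mixing factor and a density variation. It is linear in the
latter, and applies above the resonance. Adiabatic Magnus expansions
\cite{is,sdm} are very accurate away from resonances, but deteriorate at a
small-angle resonance \cite{is}. Finally, any given profile can be treated
numerically \cite{nufastearth,magnus}, with an accuracy that is assessed by
refining the calculation.

Our purpose is to remove the three limitations together. We construct an
expansion whose parameter is the product of the flavour coupling and the
variation of the density. We bound its remainder at every order, with sharp
constants, and show that the resulting powers cannot be improved with the same
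number of integrations. To our knowledge the expansion, the sharp bounds and the
optimality statement are new. The construction rests on one remark: up to a
phase, raising the potential of $\nu_e$ is the same as lowering that of the other
flavours, and the two descriptions can be used alternately.

For illustration we shall use the three baselines of \cite{golden}, 732, 3500 and
7332 km, together with the DUNE baseline of 1300 km. All our numbers are direct
evaluations of the inequalities proved below. No simulation is involved, and the
experimental optimization of \cite{golden} is not revisited.

\section{Evolution in matter}

\subsection{The solar and atmospheric amplitudes}

As usual \cite{ajlos}, $\theta_{23}$ and $\delta$ are removed from the evolution
by the change of basis $U_{23}\,{\rm diag}(1,1,e^{i\delta})$, which commutes with
the matter term. We call the new states $\ket e,\ket2,\ket3$. With
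\be
\Delta_{ee}=\Delta_{13}-s_{12}^2\Delta_{12},\qquad
a=s_{13}c_{13}\Delta_{ee},\qquad b=s_{12}c_{12}\Delta_{12},
\ee
the Hamiltonian is exactly
\be
H(x)=\begin{pmatrix}
A(x)+s_{12}^2\Delta_{12}+s_{13}^2\Delta_{ee}&c_{13}b&a\\
c_{13}b&c_{12}^2\Delta_{12}&-s_{13}b\\
a&-s_{13}b&s_{12}^2\Delta_{12}+c_{13}^2\Delta_{ee}
\end{pmatrix}.
\label{H}
\ee
The profile $A(x)$ may be any bounded measurable function on $[0,L]$. Let
$S(x,y)$ be the evolution operator from $y$ to $x$. Then
\be
P\equiv P_{\nu_e\nu_\mu}=\big|c_{23}M_2+s_{23}e^{i\delta}M_3\big|^2,\qquad
M_\alpha\equiv S_{\alpha e}(L,0).
\label{P}
\ee
Throughout, $\alpha=2$ labels the solar amplitude and $\alpha=3$ the atmospheric
one.

Antineutrinos follow from $A\to-A$, $\delta\to-\delta$, and $\nu_e\to\nu_\tau$
from $(c_{23},s_{23})\to(-s_{23},c_{23})$. Since $H$ is symmetric,
$\nu_\mu\to\nu_e$ follows from $A(x)\to A(L-x)$, $\delta\to-\delta$. Our results
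thus cover all these channels.

\subsection{The expansion parameter}

The rate at which each basis state can turn into the others is set by the norm of
the off-diagonal part of its column in Eq.~(\ref{H}):
\be
g\equiv g_e=\sqrt{a^2+c_{13}^2b^2},\qquad g_2=|b|,\qquad
g_3=\sqrt{a^2+s_{13}^2b^2}.
\label{rates}
\ee
These rates do not depend on the density. One always has
$|M_\alpha|\le g_\alpha L$ (Appendix A), and for the measured parameters this is
nearly an equality at short distances. We use $g_\alpha L$ as the unit for errors
in $M_\alpha$.

Choose now a reference profile $\bar A(x)$ whose evolution operator $\bar S(x,y)$
is known. It may be a constant, not necessarily the mean, or a few layers. Define
\be
v(x)=A(x)-\bar A(x),\qquad \phi(x)=\int_0^xv(y)\,dy,\qquad w=\sup_x|v(x)|.
\ee
The expansion parameter will be
\be
\kappa\equiv(gL)(wL).
\ee

\section{Oscillation Probabilities}

\subsection{At constant density}

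We first recall the exact solution for constant $\bar A$ \cite{zs,kty,hybrid}.
The first column of the adjugate of $\lambda-\bar H$ has the entries
\begin{gather}
p_e(\lambda)=(\lambda-H_{22})(\lambda-H_{33})-s_{13}^2b^2,\nonumber\\
p_2(\lambda)=c_{13}b\,(\lambda-\Delta_{13}),\qquad
p_3(\lambda)=s_{13}c_{13}\big(\Delta_{ee}\lambda-c_{12}^2\Delta_{12}\Delta_{13}\big).
\end{gather}
The eigenvalues $\lambda_j$ are the roots of
$\chi(\lambda)=\lambda(\lambda-\Delta_{12})(\lambda-\Delta_{13})-\bar A\,p_e(\lambda)$,
and
\be
\bar S_{\beta e}(x,y)=\sum_{j=1}^3X_{\beta j}\,e^{-i\lambda_j(x-y)},\qquad
X_{\beta j}=\frac{p_\beta(\lambda_j)}{\chi'(\lambda_j)},\qquad\beta=e,2,3.
\label{const}
\ee
Coinciding roots are treated by continuity.

\subsection{With an arbitrary profile: one integral}

Our approximation to the two amplitudes is
\be
\boxed{\;M^{(1)}_\alpha=-\int_0^Ldx\;e^{-i\phi(x)}\,\frac{d}{dx}
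\Big[\bar S_{\alpha e}(L,x)\,\bar S_{ee}(x,0)\Big].\;}
\label{main}
\ee
For a constant reference, Eq.~(\ref{const}) turns it into
\be
M^{(1)}_\alpha=-i\sum_{j\ne l}X_{\alpha j}X_{el}\,(\lambda_j-\lambda_l)\,
e^{-i\lambda_jL}\,F(\lambda_j-\lambda_l),
\label{explicit}
\ee
where
\be
F(\omega)=\int_0^Ldx\;e^{i\omega x-i\phi(x)}.
\ee
The function $F$ is a form factor of the baseline. It depends neither on the
oscillation parameters nor on the energy, and for a layered profile it is
elementary.

We prove in Appendix A that, for every profile and all values of $E_\nu$, $L$ and
the oscillation parameters,
\be
\boxed{\;\big|M_\alpha-M^{(1)}_\alpha\big|\le g_\alpha L\;\frac{\kappa^2}{120}.\;}
\label{bound1}
\ee
No level splitting and no density gradient appears in this bound. It is therefore
unaffected by the solar and atmospheric resonances, by parametric enhancement and
by discontinuities.

The right-hand side is quadratic in $w$. Hence Eq.~(\ref{main}) is exact for
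$A=\bar A$ and includes the whole first-order correction in the profile. It is
also cubic in the off-diagonal entries of $H$. At first order in these entries,
Eq.~(\ref{main}) becomes
\be
M_\alpha^{\rm Born}=-iH_{\alpha e}\int_0^Ldx\,
\exp\Big[-iH_{\alpha\alpha}(L-x)-i\int_0^xH_{ee}(y)\,dy\Big],
\label{born}
\ee
to all orders in the profile. Take $A$ constant in Eq.~(\ref{born}), replace the
diagonal of $H$ by $(A,0,\Delta_{13})$ and $\Delta_{ee}$ by $\Delta_{13}$. The
result is Eq.~(\ref{golden}), apart from a factor $c_{13}^2$ in the solar term
which lies beyond the order of that formula.

A thin layer or a rapid fluctuation can make $w$ large while having little
physical effect. For such profiles there is a second bound, which involves only
the accumulated phase. With $\Phi=\frac12(\max\phi-\min\phi)$, Appendix B gives
\be
\big|M_\alpha-M^{(1)}_\alpha\big|\le g_\alpha L\;(gL)^2\,\Phi^2
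\Big(\frac23+\frac{gL}{12}\Big).
\label{rough}
\ee
For example, let $\bar A$ be the average of $A$ over slabs of width $\ell$, so
that $\phi$ vanishes at their edges. Then $\Phi\le w\ell/2$ for any profile, and
$\Phi\le\ell^2\sup|A'|/8$ if the slope is bounded inside each slab. The error
falls as $\ell^2$ with no smoothness at all, and as $\ell^4$ in the second case.

\subsection{To all orders}

Let $\Pi=\ket e\bra e$, $Q=1-\Pi$ and $f(x)=e^{-i\phi(x)}$. Set
$T_{\alpha,0}=\bar S_{\alpha e}(L,0)$ and, for $j\ge1$,
\begin{align}
T_{\alpha,j}={}&\int_{L>x_1>\dots>x_j>0}d^jx\;
f'(x_1)\,f'(x_2)^*\,f'(x_3)\cdots\nonumber\\
&\times\bra\alpha\bar S(L,x_1)\,\Pi\,\bar S(x_1,x_2)\,Q\,\bar S(x_2,x_3)\,\Pi
\cdots\bar S(x_j,0)\ket e .
\label{T}
\end{align}
The odd points carry $f'\,\Pi$ and the even points $f'^*Q$. Define
$M_\alpha^{(n)}=\sum_{j\le n}T_{\alpha,j}$; for $n=1$ this is Eq.~(\ref{main}).
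Since $\bar S(x,y)=\bar S(x,0)\bar S(y,0)^\dagger$, the nested integrals can be
done as successive one-dimensional ones.

To state the remainder, let $m$ be whichever of $n+1$ and $n+2$ is odd, and let
$k=m+n+1$. Then, for all $n\ge0$ and with the same generality as before,
\be
\big|M_\alpha-M^{(n)}_\alpha\big|\le g_\alpha L\,\epsilon_n,\qquad
\epsilon_n=\frac{(gL)^{m-1}(wL)^{n+1}}{k!}.
\label{boundn}
\ee
The first values are
\be
\epsilon_0=\frac{wL}{2!},\quad\epsilon_1=\frac{\kappa^2}{5!},\quad
\epsilon_2=\frac{\kappa^2\,wL}{6!},\quad\epsilon_3=\frac{\kappa^4}{9!},\quad
\epsilon_4=\frac{\kappa^4\,wL}{10!},\quad\epsilon_5=\frac{\kappa^6}{13!}.
\ee
At very low energy, where $gL$ is large, one can use instead
\be
\big|M_\alpha-M^{(n)}_\alpha\big|\le\frac1{(n+1)!}
\Big(\int_0^L|v|\,dx\Big)^{n+1}.
\label{dyson}
\ee
This is the usual estimate for the Dyson series in $v$, and it survives our
rearrangement. It shows that the series converges for every profile, uniformly in
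the energy.

The gain in Eq.~(\ref{boundn}) has a simple origin. The alternating projectors
force the neutrino to change flavour between any two insertions of $v$. Each
change costs a factor $g$ times the distance available. The scheme is reminiscent
of the Bremmer series for waves in a stratified medium \cite{bremmer}, whose terms
alternate between the two directions of propagation.

Let $P^{(n)}$ be Eq.~(\ref{P}) evaluated with $M_\alpha^{(n)}$. The triangle
inequality gives
\be
\big|\sqrt P-\sqrt{P^{(n)}}\big|\le(c_{23}g_2+s_{23}g_3)L\;\epsilon_n .
\label{boundP}
\ee
The $\delta$-dependent part of $P$ is
$P_\delta=\sin2\theta_{23}\,{\rm Re}\,(e^{i\delta}M_3M_2^*)$. Using
$|M_\alpha|\le g_\alpha L$, we get
\be
\big|P_\delta-P^{(n)}_\delta\big|\le\sin2\theta_{23}\;g_2g_3L^2\,
(2\epsilon_n+\epsilon_n^2).
\label{boundCP}
\ee
The prefactor is proportional to
$\Delta_{12}\,s_{13}\sin2\theta_{12}\sin2\theta_{23}$. The error in the term that
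measures $\delta$ thus carries the same small factors as the term itself.

\section{Optimality}

The constant $1/k!$ in Eq.~(\ref{boundn}) cannot be lowered. For constant $v=w$
and $L\to0$, the ratio of the true error to the bound tends to
$|H_{\alpha e}|/g_\alpha$ (Appendix A). This ratio is $c_{13}$ for $\alpha=2$. For
$\alpha=3$ it equals 1 if $\Delta_{12}=0$, and exceeds $0.999$ for the measured
parameters.

One may still ask whether some other formula of similar complexity does much
better. Take $\bar A$ constant. By an \emph{$n$-integral formula} for an amplitude
we mean a finite sum of integrals over at most $n$ positions $x_i$, whose
integrands depend on the profile only through
\be
A(x_i),\qquad\int_0^{x_i}h(A(y))\,dy,\qquad\int_0^Lh(A(y))\,dy,
\label{class}
\ee
for any collection of functions $h$. The dependence on these quantities is
arbitrary, as is that on $x_i$, $E_\nu$, $L$, $\bar A$, $w$ and the oscillation
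parameters. Column densities and adiabatic phases are thus allowed. Every
constant-density formula evaluated at the mean density has $n=0$.
Eqs.~(\ref{main}) and (\ref{born}) have $n=1$. The amplitude $M^{(n)}_\alpha$ is an
$n$-integral formula, and so is the Dyson series of order $n$, either in $v$ or in
the off-diagonal couplings.

Consider the atmospheric resonance, with $\Delta_{12}=0$ and
$\bar A=\Delta_{13}\cos2\theta_{13}$, so that $g_3=g$. Put
$\Omega=\sqrt{g^2+w^2/4}$ and $\sinc z=\sin z/z$, and suppose $\Omega L\le k\pi$.
We prove in Appendix C that, for \emph{every} $n$-integral formula $\mathcal F$,
there is a layered profile with mean $\bar A$ and $|A-\bar A|\le w$ for which
\be
\big|M_3-\mathcal F\big|\ge gL\;\frac{(gL)^{m-1}(wL)^{n+1}}{k^k}\,
\sinc^k\Big(\frac{\Omega L}{k}\Big).
\label{lower}
\ee
The powers of $gL$ and $wL$ are those of Eq.~(\ref{boundn}). At each order the
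series is therefore optimal up to a numerical factor, which is $k^k/k!$ for small
$\Omega L/k$. For $n=1$ it is about 26. For arbitrary oscillation parameters and
energy, Eq.~(\ref{lower}) holds for both amplitudes at leading order as $L\to0$,
with the first factor $g$ replaced by $|H_{\alpha e}|$.

Table~\ref{tab:compare} compares the standard approximations with
Eq.~(\ref{main}) over the same set of profiles. Each of them has a worst-case
error of strictly lower order. In the example shown, the error guaranteed for
Eq.~(\ref{main}) is more than twenty times smaller than that reached by the best
of the three.

\begin{table}[ht]
\centering
\begin{tabular}{||l|c|c||}
\hline\hline
Approximation&Small $gL$, $wL$&Example\\
\hline\hline
Any function of the mean density&$\ge wL/4$&$\ge1.0\times10^{-1}$\\
First order in the coupling, Eq.~(\ref{born})&$\ge(gL)^2/6$&$\ge1.5\times10^{-2}$\\
First order around the mean density&$\ge(wL)^2/48$&$\ge3.4\times10^{-3}$\\
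\hline
Eq.~(\ref{main})&$\le\kappa^2/120$&$\le1.4\times10^{-4}$\\
Any one-integral formula&$\ge\kappa^2/3125$&$\ge5\times10^{-6}$\\
\hline\hline
\end{tabular}
\caption{\it Worst-case error in $M_3/gL$ at the atmospheric resonance, over all
profiles with $|A-\bar A|\le w$. The example has $gL=0.31$ and $wL=0.41$, as for
3500 km, about 10 GeV and a density of $3.0\pm0.6$ g/cm$^3$. The lower bounds are
derived in Appendix C.}
\label{tab:compare}
\end{table}

These statements concern amplitudes and the worst profile. They do not cover
expressions in which the position integrals are exponentiated, as in Magnus
expansions, or products of many slabs. For a smooth profile far from resonance, an
adiabatic formula may well be more accurate than Eq.~(\ref{main}).

\section{Terrestrial baselines}

We take $|\Delta m^2_{ee}|=2.5\times10^{-3}$ eV$^2$,
$\Delta m^2_{12}=7.5\times10^{-5}$ eV$^2$, $s_{13}^2=0.022$, $s_{12}^2=0.31$ and
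$\theta_{23}=45^\circ$, close to the global fit \cite{nufit}. Let $\rho$ be the
mass density multiplied by twice the electron fraction. Rounding upwards,
\be
g=\frac{9.34\times10^{-4}\ {\rm km}^{-1}}{E_\nu/{\rm GeV}},\qquad
A=1.94\times10^{-4}\ {\rm km}^{-1}\times\frac{\rho}{{\rm g/cm^3}}.
\ee
The only geophysical input needed for the bounds is a window containing
$\rho(x)$, whose centre we take as the reference. The windows in
Table~\ref{tab:earth} are wide enough for the rock densities of the PREM model
\cite{prem} along each path.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c||c|c||c|c||}
\hline\hline
$L$ (km)&$E_\nu$ (GeV)&$\rho$ (g/cm$^3$)&$gL$&$wL$&$\epsilon_1$&$\epsilon_3$\\
\hline\hline
732&30&$2.8\pm0.4$&0.023&0.057&$1.4\times10^{-8}$&$8\times10^{-18}$\\
1300&2.5&$2.8\pm0.4$&0.486&0.101&$2.1\times10^{-5}$&$1.6\times10^{-11}$\\
1300&0.8&$2.8\pm0.4$&1.518&0.101&$2.0\times10^{-4}$&$1.6\times10^{-9}$\\
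3500&30&$3.0\pm0.6$&0.109&0.407&$1.7\times10^{-5}$&$1.1\times10^{-11}$\\
7332&30&$3.6\pm1.2$&0.228&1.707&$1.3\times10^{-3}$&$6.4\times10^{-8}$\\
7332&7&$3.6\pm1.2$&0.978&1.707&$2.4\times10^{-2}$&$2.2\times10^{-5}$\\
\hline\hline
\end{tabular}
\caption{\it Guaranteed errors in $M_\alpha/g_\alpha L$, rounded upwards. They
hold for all profiles in the window, for neutrinos and antineutrinos, and for both
orderings. In the last row the resonant density lies inside the window.}
\label{tab:earth}
\end{table}

The entries bound absolute errors. To obtain a relative error one also needs a
lower bound on $P$. Appendix D supplies it at 3500 km and 30 GeV, the baseline
favoured in \cite{golden} and the mean $\nu_e$ energy of that set-up. The result is
\be
\frac{|P-P^{(1)}|}{P}<7\times10^{-5}
\label{relative}
\ee
for every profile in the window, every $\delta$, both polarities and both
orderings.

The hardest terrestrial case is a path through the core at resonant energies.
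Take $L=12742$ km and $E_\nu=5$ GeV, with a three-layer reference:
$\rho=4.0\pm1.6$ g/cm$^3$ outside the core and $10.7\pm1.6$ g/cm$^3$ inside it.
Then $gL\simeq2.4$ and $\kappa<9.42$, and Eq.~(\ref{bound1}) is of no use. The
higher orders still give $\epsilon_3<2.2\times10^{-2}$ and
$\epsilon_5<1.2\times10^{-4}$. This energy lies inside the interval 2.7--8 GeV which
had to be excluded in \cite{is}.

\section{Summary}

We have extended the golden formula to all orders in $\theta_{13}$ and
$\Delta m^2_{12}$ and to arbitrary density profiles, with a proved error. Our
findings are the following:
\begin{itemize}
\item One form factor of the baseline determines the solar and atmospheric
amplitudes to within $g_\alpha L\,\kappa^2/120$, on and off resonance.
\item Further terms reduce the factor $\kappa^2/5!$ to $\kappa^4/9!$,
$\kappa^6/13!$, and so on, with sharp constants. The series converges for every
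profile.
\item No $n$-integral formula has a worst-case error of higher order than
$M_\alpha^{(n)}$.
\item The error in the $\delta$-dependent term is suppressed by the same mixing
factors as that term.
\item At 3500 km and 30 GeV, the one-integral formula gives the probability to
better than one part in $10^4$ throughout the density window considered.
\end{itemize}

\newpage
\noindent{\Large\bf Appendix A: The series and its remainder}
\medskip

\noindent{\it Flavour change takes distance.}
The following is a form of the Mandelstam--Tamm inequality \cite{mt}. Let
$\Pi_\beta=\ket\beta\bra\beta$ and $\ket{h_\beta}=(1-\Pi_\beta)H\ket\beta$. The
commutator $[H,\Pi_\beta]=\ket{h_\beta}\bra\beta-\ket\beta\bra{h_\beta}$ does not
depend on $A$, and its operator norm is $\|h_\beta\|=g_\beta$. Integrating
\[
\partial_z\big[S(x,z)\Pi_\beta S(z,y)\big]=iS(x,z)[H,\Pi_\beta]S(z,y)
\]
from $y$ to $x$ gives $\|[\Pi_\beta,S(x,y)]\|\le g_\beta(x-y)$. Therefore
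\be
\|\Pi_\beta S(x,y)(1-\Pi_\beta)\|,\ \ \|(1-\Pi_\beta)S(x,y)\Pi_\beta\|
\ \le\ g_\beta\,(x-y),
\label{speed}
\ee
and the same holds for $\bar S$. In particular $|M_\alpha|\le g_\alpha L$.

\medskip
\noindent{\it Two integral equations.}
Let $\psi(x)=S(x,0)\ket e$. Since $H-\bar H=v\Pi$ and $(f^*)'=ivf^*$, we have
almost everywhere
\begin{align*}
\partial_y\big[\bar S(x,y)\psi(y)\big]&=-iv(y)\,\bar S(x,y)\,\Pi\,\psi(y),\\
\partial_y\big[f(y)^*\bar S(x,y)\psi(y)\big]&=iv(y)f(y)^*\,\bar S(x,y)\,Q\,\psi(y).
\end{align*}
Integrate both from $0$ to $x$. Project the first with $Q$ and the second with
$\Pi$. In terms of $q=Q\psi$ and $u=f^*\Pi\psi$, and using $f'=-ivf$,
\begin{align}
q(x)&=Q\bar S(x,0)\ket e+\int_0^xdy\;f'(y)\;Q\bar S(x,y)\Pi\;u(y),\label{eqq}\\
u(x)&=\Pi\bar S(x,0)\ket e+\int_0^xdy\;f'(y)^*\;\Pi\bar S(x,y)Q\;q(y).\label{equ}
\end{align}
Start from $M_\alpha=\langle\alpha|q(L)\rangle$ and substitute these equations
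into one another. The inhomogeneous terms produce $T_{\alpha,0},T_{\alpha,1},\dots$
in turn. By induction, the remainder $R_n=M_\alpha-M^{(n)}_\alpha$ is given
\emph{exactly} by Eq.~(\ref{T}) with $j=n+1$ and with the last factor
$\bar S(x_{n+1},0)$ replaced by $S(x_{n+1},0)$.

For $n=1$, put $K(x)=\bar S_{\alpha e}(L,x)\bar S_{ee}(x,0)$. Then
$M_\alpha^{(1)}=K(0)+\int_0^Lf'K\,dx$. As $f(0)=1$ and $K(L)=0$, an integration by
parts yields Eq.~(\ref{main}).

\medskip
\noindent{\it The bounds.}
The points $x_1,\dots,x_{n+1}$ cut the baseline into $n+2$ intervals, of lengths
$\ell_1=L-x_1$, $\ell_2=x_1-x_2,\ \dots,\ \ell_{n+2}=x_{n+1}$. We apply
Eq.~(\ref{speed}) to each propagator in $R_n$:
\begin{itemize}
\item The first stands between $\bra\alpha$ and $\Pi$, and contributes at most
$g_\alpha\ell_1$.
\item Each of the next $n$ stands between $\Pi$ and $Q$, in one order or the
other, and contributes at most $g\ell_i$.
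\item The last stands between $Q$ and $\ket e$ if $n$ is odd, and then contributes
at most $g\ell_{n+2}$. If $n$ is even we bound it by 1.
\end{itemize}
Exactly $m$ lengths appear. With $|f'|\le w$ and Dirichlet's integral,
\be
|R_n|\le g_\alpha g^{m-1}w^{n+1}\int_{L>x_1>\dots>x_{n+1}>0}\!\!d^{n+1}x\;
\ell_1\cdots\ell_m=g_\alpha g^{m-1}w^{n+1}\frac{L^k}{k!}.
\ee
This proves Eqs.~(\ref{bound1}) and (\ref{boundn}). Bounding every propagator by 1
and using $|f'|=|v|$ proves Eq.~(\ref{dyson}).

\medskip
\noindent{\it Sharpness.}
Let $L\to0$ at fixed constant $\bar H$ and fixed $w$. Each off-diagonal block of a
propagator equals $-i\ell_i$ times the same block of $H$, up to ${\cal O}(L^2)$.
Moreover $S_{ee}=1+{\cal O}(L)$, $f'=-iv+{\cal O}(L)$ and $\Pi HQH\Pi=g^2\Pi$.
Hence, uniformly over $|v|\le w$,
\be
R_n=\zeta_nH_{\alpha e}\,g^{m-1}\int d^{n+1}x\;v(x_1)\cdots v(x_{n+1})\,
\ell_1\cdots\ell_m+{\cal O}(L^{k+1}),
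\label{leading}
\ee
where $\zeta_n$ is a power of $i$ that depends only on $n$. For $v=w$, the modulus
of the leading term is the bound (\ref{boundn}) multiplied by
$|H_{\alpha e}|/g_\alpha$.

\bigskip
\noindent{\Large\bf Appendix B: Rough profiles}
\medskip

Let $\phi_0$ be the midpoint of the range of $\phi$, and put $z=f-e^{-i\phi_0}$.
Then $z'=f'$ and $|z|\le\Phi$. By Appendix A,
\be
R_1=\int_0^L\!dx\int_0^x\!dy\;z'(x)z'(y)^*N(x,y),\qquad
N=\bra\alpha\bar S(L,x)\Pi\bar S(x,y)QS(y,0)\ket e .
\ee
The operator $C=i[H,\Pi]$ satisfies $C=\Pi CQ+QC\Pi$ and $\|C\|=g$. Because
$QH=Q\bar H$, the derivatives of $N$ contain no factor $v$:
\begin{align}
N_y&=-\bra\alpha\bar S(L,x)\,\Pi\,\bar S(x,y)\,C\,S(y,0)\ket e,\nonumber\\
N_{xy}&=-\bra\alpha\bar S(L,x)\,C\,\bar S(x,y)\,C\,S(y,0)\ket e .
\end{align}
Now $N$ vanishes at $y=0$ and at $y=x$, while $N_y$ vanishes at $x=L$. Integrating
by parts, first in $y$ and then in $x$,
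\be
R_1=\int_0^L\!dy\,|z(y)|^2N_y(y,y)+\int_0^L\!dx\int_0^x\!dy\;z(x)z(y)^*N_{xy}(x,y).
\label{parts}
\ee
By Eq.~(\ref{speed}), $|N_y(y,y)|\le g_\alpha g^2(L-y)y$. The first term is thus
at most $\Phi^2g_\alpha g^2L^3/6$.

In $N_{xy}$, split the left-hand factor $C$. The piece $\Pi CQ$ contributes at
most $g_\alpha g^2(L-x)$. The piece $QC\Pi$ gives a product of two numbers, which
obey
\begin{align*}
|\bra\alpha\bar S(L,x)C\ket e|&\le|H_{\alpha e}|+g_\alpha(L-x)\,g
\le g_\alpha\,[1+g(L-x)],\\
|\bra e\bar S(x,y)CS(y,0)\ket e|&\le g^2y+g^2(x-y)=g^2x .
\end{align*}
Here we inserted $\Pi_\alpha+(1-\Pi_\alpha)$ before $C$ in the first line, and
split $C$ in the second. Altogether
$|N_{xy}|\le g_\alpha g^2[L+gx(L-x)]$. The second term of Eq.~(\ref{parts}) is then
at most $\Phi^2g_\alpha g^2(L^3/2+gL^4/12)$. Adding the two terms proves
Eq.~(\ref{rough}).

\bigskip
\noindent{\Large\bf Appendix C: Lower bounds}
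\medskip

We use the fact that a function of only $n$ signs is uncorrelated with the product
of $n+1$ signs, an argument familiar from lower bounds for the parity function
\cite{mp}.

Let $\tau=L/k$. Starting at $x=0$, place $n+1$ adjacent cells of length $2\tau$.
For even $n$ we have $k=2n+2$, and the cells fill the baseline. For odd $n$ we have
$k=2n+3$, and a final segment of length $\tau$ remains, on which we set $v=0$. In
cell $j$, take $v=-r_jw$ on the first half and $v=r_jw$ on the second, with
$r_j=\pm1$. This gives $2^{n+1}$ profiles of mean $\bar A$. For any functional $Y$
of the profile, define
\be
\langle Y\rangle=2^{-n-1}\sum_{r_1,\dots,r_{n+1}}r_1\cdots r_{n+1}\,Y .
\ee

A complete cell contributes $\tau[h(\bar A+w)+h(\bar A-w)]$ to the integrals in
Eq.~(\ref{class}), whatever its sign. The quantities attached to a point $x_i$
therefore depend at most on the sign of the cell containing it. The integrand of an
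$n$-integral formula is then independent of at least one $r_j$, so that
$\langle\mathcal F\rangle=0$. It follows that
\be
\max_r|M_\alpha-\mathcal F|\ge|\langle M_\alpha-\mathcal F\rangle|
=|\langle M_\alpha\rangle| .
\ee

For $\Delta_{12}=0$ the state $\ket2$ decouples. At resonance the $(e,3)$ block of
$H$ is $H_{33}+v/2+a\sigma_x+(v/2)\sigma_z$, with $|a|=g$. The part proportional to
the identity gives a phase common to all our profiles, which we drop. The
propagator across a cell of sign $r$ is
\begin{align}
&e^{-i\tau(a\sigma_x+rw\sigma_z/2)}\,e^{-i\tau(a\sigma_x-rw\sigma_z/2)}\nonumber\\
&\qquad=1-\frac{2a^2}{\Omega^2}\sin^2\Omega\tau
-i\,\frac a\Omega\sin2\Omega\tau\;\sigma_x-i\,r\,d\;\sigma_y,
\qquad d=\frac{aw}{\Omega^2}\sin^2\Omega\tau .
\label{cell}
\end{align}
The average over signs replaces each cell by $-id\sigma_y$.

For even $n$, the product $(-id\sigma_y)^{n+1}$ is off-diagonal, and
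$|\langle M_3\rangle|=|d|^{n+1}$. For odd $n$, it is a multiple of the identity,
and the final segment gives $|\langle M_3\rangle|=|d|^{n+1}|\sin g\tau|$. Now
$|d|=gw(\tau\sinc\Omega\tau)^2$. Also $\sin g\tau\ge g\tau\sinc\Omega\tau$, because
$g\le\Omega$ and $\sinc$ decreases on $[0,\pi]$. In both cases
\be
|\langle M_3\rangle|\ge g^mw^{n+1}(\tau\sinc\Omega\tau)^k,
\ee
which is Eq.~(\ref{lower}).

For general parameters, $\langle M_\alpha\rangle=\langle R_n\rangle$, since
$M^{(n)}_\alpha$ is itself an $n$-integral formula. By Eq.~(\ref{leading}), this
equals $c_nH_{\alpha e}g^{m-1}w^{n+1}L^k+{\cal O}(L^{k+1})$, where $c_n$ is a pure
number. The case just solved fixes $|c_n|=k^{-k}$.

The first and last rows of Table~\ref{tab:compare} are Eq.~(\ref{lower}) for $n=0$
and $n=1$. For the second row take $v=0$. Then $|M_3|=|\sin gL|$ while
$|M_3^{\rm Born}|=gL$, so the error is at least $gL-|\sin gL|$.

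For the third row, consider the profile $v=0$ and the two one-cell profiles with
$\tau=L/2$. A formula of first order in $v$ obeys
$\frac12(\mathcal F_++\mathcal F_-)-\mathcal F_0=0$. By Eq.~(\ref{cell}), the same
combination of exact amplitudes has modulus $gL\,|\sinc gL-\sinc\Omega L|$. The
error is at least half of this on one of the three profiles, that is,
$gL(wL)^2/48$ at leading order.

\bigskip
\noindent{\Large\bf Appendix D: Relative error at 3500 km}
\medskip

The first row of the evolution equation, together with $\|Q\psi(y)\|\le gy$, gives
$|\psi_e(x)-e^{-i\int_0^xH_{ee}}|\le g^2x^2/2$. Insert this and
$|\psi_2(x)|\le|b|x$ into the integrated third row,
\[
M_3=-i\int_0^Ldx\;e^{-iH_{33}(L-x)}\big[a\,\psi_e(x)-s_{13}b\,\psi_2(x)\big].
\]
The result is
\be
|M_3-M_3^{\rm Born}|\le\frac{|a|g^2L^3}{6}+\frac{s_{13}b^2L^2}{2}<0.0021\,|a|L,
\ee
where the number refers to 3500 km and 30 GeV.

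The phase in Eq.~(\ref{born}) changes at a rate no larger than
$\omega=\sup|A|+|\Delta_{ee}|\cos2\theta_{13}$. In the density window considered,
$\omega L/2<1.58$. Factoring out the phase at $x=L/2$ and taking the real part,
\be
|M_3^{\rm Born}|\ge|a|\int_0^L\cos\big[\omega(x-L/2)\big]\,dx
=|a|L\,\sinc(\omega L/2)>0.6328\,|a|L .
\ee
Since $|a|>0.999\,g_3$, we obtain $|M_3|>0.63\,g_3L$. On the other hand,
$|M_2|\le g_2L<0.095\,g_3L$. For $\theta_{23}=45^\circ$, Eq.~(\ref{boundP}) gives
\be
\frac{|\sqrt P-\sqrt{P^{(1)}}|}{\sqrt P}\le\frac{1+0.095}{0.63-0.095}\;\epsilon_1
<3.48\times10^{-5}\equiv t .
\ee
Therefore $|P-P^{(1)}|/P\le2t+t^2$, which proves Eq.~(\ref{relative}).

\end{document}
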